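\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Semisimple double constructions and real Schur roots]{Semisimple double constructions of Connes cocycles, real Schur roots and the Belavin--Drinfeld problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the complex dendriform algebras whose associated associative algebra is semisimple, and the dendriform D-bialgebras which have this property together with their duals. The former correspond bijectively to real Schur roots of quivers with a marked vertex of dimension one. The latter are the double constructions of Connes cocycles from two semisimple algebras. They are classified by such a root, an associative multiplication on the arrows of the quiver, and a weight subject to an explicit condition on roots. This is an analogue of the Belavin--Drinfeld theorem, and it gives all nondegenerate symmetric solutions of the $D$-equation in these algebras. Antisymmetric infinitesimal bialgebras behave in the opposite way: every structure on a semisimple algebra comes from an antisymmetric solution of the associative Yang--Baxter equation, and its dual is never semisimple. Moreover, no Belavin--Drinfeld Lie bialgebra embeds in an antisymmetric infinitesimal bialgebra of any dimension.
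\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$, and an associative algebra need not have a unit. The objects to be classified are the following.

\begin{defn}
A \emph{dendriform algebra} \cite{L} is a vector space $A$ with two bilinear products $\succ,\prec$ such that, with $x*y=x\succ y+x\prec y$,
\begin{gather*}
(x\prec y)\prec z=x\prec(y*z),\qquad (x\succ y)\prec z=x\succ(y\prec z),\\
x\succ(y\succ z)=(x*y)\succ z.
\end{gather*}
It is \emph{of semisimple type} if the associative algebra $(A,*)$ is semisimple.
\end{defn}

\begin{defn}
A \emph{Connes cocycle} on an associative algebra $T$ is an antisymmetric bilinear form $\omega$ with
\begin{equation}\label{cocycle}
\omega(xy,z)+\omega(yz,x)+\omega(zx,y)=0 .
\end{equation}
A \emph{double construction of Connes cocycle} is a quadruple $(T,\omega,A,B)$ in which $\omega$ is a nondegenerate Connes cocycle and $T=A\oplus B$ is a vector space decomposition into Lagrangian subalgebras. It is \emph{semisimple} if $A$ and $B$ are semisimple.
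\end{defn}

\subsection{The Belavin--Drinfeld problem}

In \cite{Bai}, Bai developed two associative counterparts of the theory of Lie bialgebras. The first replaces Manin triples by double constructions of Frobenius algebras. It leads to antisymmetric infinitesimal bialgebras, which go back to Zhelyabin \cite{Z} and Aguiar \cite{A2}. The second replaces them by double constructions of Connes cocycles, and leads to dendriform D-bialgebras. Each theory has its doubles and its coboundary case. Each has its own equation of Yang--Baxter type, namely the associative Yang--Baxter equation and the $D$-equation.

The central classification theorem for Lie bialgebras is that of Belavin and Drinfeld \cite{BD}. It lists the non-triangular structures on a simple Lie algebra by root data and a continuous parameter. Neither associative theory has had such a theorem, and the classifications known to us are confined to small dimensions. See the survey \cite{Rik} for dendriform algebras, \cite{HH1,HH2} for double constructions and the $D$-equation in dimensions two and three, and \cite{So} for the associative Yang--Baxter equation in $3\times3$ matrices. Here we settle the semisimple problem for both theories. The answer is rich for one of them and empty for the other.

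\subsection{Dendriform algebras and quivers}

For dendriform D-bialgebras one must first find the underlying algebras. We prove (Theorem \ref{thmA}) that dendriform algebras of semisimple type correspond bijectively to pairs $(Q,\alpha)$, where

(1) $Q$ is a quiver with vertices $0,1,\dots,n$, the vertex $0$ being marked;

(2) $\alpha$ is a real Schur root of $Q$ with $\alpha_0=1$ and all $\alpha_i\ge1$.

\noindent The associated associative algebra is $\prod_{i\geq1}M_{\alpha_i}(\C)$, and the ideals can be read off from the Tits form of $Q$.

The starting point is the description of dendriform structures by bijective derivations in \cite{BGN}. Its Lie version, which relates left-symmetric structures to open orbits, is well known; see \cite{Bau} for $\mathfrak{gl}_n$. The open orbits attached to real Schur roots were studied by Buchweitz and Mond \cite{BM} as a source of linear free divisors. Quivers also occur in the work of Odesskii and Sokolov \cite{OS} on a different structure built from two semisimple algebras, where affine Dynkin diagrams arise.

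\subsection{Dendriform D-bialgebras and preprojective algebras}

Our main result (Theorem \ref{thmB}) states that semisimple double constructions of Connes cocycles correspond bijectively to triples $(\Lambda,\alpha,\lambda)$, where

(1) $\Lambda$ is a basic algebra with primitive idempotents $\varepsilon_0,\dots,\varepsilon_n$;

(2) $\alpha$ is a root as above for the quiver with $\dim\varepsilon_i\,\mathrm{rad}(\Lambda)\,\varepsilon_j$ arrows from $i$ to $j$;

(3) $\lambda\in\C^{n+1}$ is orthogonal to $\alpha$, and $\alpha$ is not a sum of two or more positive roots orthogonal to $\lambda$.

\noindent Condition (3) comes from a moment map equation. We show that two semisimple Lagrangian subalgebras are transversal exactly when a certain module over a deformed preprojective algebra is simple, and then apply the theorems of Kac \cite{K} and Crawley-Boevey \cite{CB}. The triples with $\mathrm{rad}(\Lambda)^2=0$ give all nondegenerate symmetric solutions of the $D$-equation (Theorem \ref{thmD}).

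If only $A$ is semisimple, we determine the double $(T,\omega)$ but do not list the subalgebras $B$. That problem contains the classification of all symmetric Frobenius algebras (Remark \ref{wild}).

\subsection{Antisymmetric infinitesimal bialgebras and Lie bialgebras}

The analogy between the two theories, which \cite{Bai} calls a duality, does not extend to classification. Every antisymmetric infinitesimal bialgebra structure on a semisimple algebra is given by an antisymmetric solution of the associative Yang--Baxter equation, and the dual algebra is never semisimple (Theorem \ref{thmC}).

Taking commutators turns an antisymmetric infinitesimal bialgebra into a Lie bialgebra \cite{A2,Bai}. By the Poincar\'e--Birkhoff--Witt theorem every Lie algebra embeds in an associative algebra. We show that the corresponding statement for bialgebras is false, even if infinite-dimensional targets are allowed. It fails in dimension two, and it fails for every structure on the Belavin--Drinfeld list (Corollary \ref{pbw}).

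Section 2 classifies dendriform algebras of semisimple type. Section 3 describes Connes cocycles with a semisimple Lagrangian subalgebra. Section 4 contains the classification of D-bialgebras and of solutions of the $D$-equation. Section 5 treats antisymmetric infinitesimal bialgebras and compares the three theories.

Algebras are finite-dimensional except in subsection 5.2. We write $T^+=\C1\oplus T$ for the algebra obtained by adjoining a new unit to $T$. We use the Wedderburn--Malcev theorem in the following form: the radical $J$ has a semisimple complement, and any semisimple subalgebra can be conjugated into that complement by an element of $1+J$.

\section{Dendriform algebras of semisimple type and real Schur roots}

\subsection{Representations of quivers and roots}

Let $Q$ be a finite quiver with vertices $0,\dots,n$. An arrow $c$ goes from $t(c)$ to $h(c)$, and $Q^{op}$ is the quiver with reversed arrows. Given $\alpha\in\mathbb N^{n+1}$, fix spaces $E_i$ of dimension $\alpha_i$ and put
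\[
\Rep(Q,\alpha)=\bigoplus_c\Hom(E_{t(c)},E_{h(c)}).
\]
The Euler form and the Tits form are
\[
\langle\beta,\gamma\rangle_Q=\sum_i\beta_i\gamma_i-\sum_c\beta_{t(c)}\gamma_{h(c)},\qquad q(\beta)=\langle\beta,\beta\rangle_Q .
\]

\begin{theorem}[\cite{Rin}, \cite{K}]\label{known}
{\rm(1)} For representations $X,Y$ of $Q$, the map
\[
\bigoplus_i\Hom(X_i,Y_i)\to\bigoplus_c\Hom(X_{t(c)},Y_{h(c)}),\qquad (b_i)\mapsto(b_{h(c)}X_c-Y_cb_{t(c)})
\]
has kernel $\Hom(X,Y)$ and cokernel $\Ext^1(X,Y)$. The higher $\Ext$ groups vanish. In particular, the Euler form of the dimension vectors equals $\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$.

{\rm(2)} The dimension vectors of the indecomposable representations are the positive roots of $Q$. They do not depend on the orientation, and they satisfy $q\le1$. For a root with $q=1$ the indecomposable representation is unique up to isomorphism.
\end{theorem}

\begin{defn}
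A representation $X$ is \emph{exceptional} if $\End(X)=\C$ and $\Ext^1(X,X)=0$. Its dimension vector is called a \emph{real Schur root}. A \emph{marked Schur root} is a pair $(Q,\alpha)$ in which $\alpha$ is a real Schur root with $\alpha_0=1$ and all $\alpha_i\ge1$. Isomorphisms of such pairs are required to fix the vertex $0$.
\end{defn}

A real Schur root is a root with $q=1$. Whether a given vector is one can be decided by a finite numerical algorithm \cite{Sc,DW}.

\begin{lemma}\label{orbit}
Let $(Q,\alpha)$ be a marked Schur root. The group $\prod_{i\ge1}GL(E_i)$ acts simply transitively on the exceptional points of $\Rep(Q,\alpha)$. The quiver $Q$ has no oriented cycle, and in particular no loop.
\end{lemma}

\begin{proof}
By Theorem \ref{known}(1), an exceptional point has an open orbit under $\prod_{i\geq 0}GL(E_i)$, and its stabilizer consists of the scalars. Two open orbits must meet, and the scalars are removed by requiring the component in $GL(E_0)=\C^\times$ to be $1$. The trace along an oriented cycle would be a nonconstant invariant function, which is incompatible with an open orbit.
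\end{proof}

\subsection{Classification}

We recall the following from \cite{BGN}; see also \cite[subsection 3.1]{Bai}. Let $V$ be a bimodule of an associative algebra $A$ and let $d:A\to V$ be a bijective derivation. Then
\begin{equation}\label{dend}
d(x\succ y)=x\cdot d(y),\qquad d(x\prec y)=d(x)\cdot y
\end{equation}
defines a dendriform algebra whose associated product is that of $A$. Every dendriform algebra arises in this way, since one can take $V=A$ with left action $\succ$, right action $\prec$ and $d=id$. The dendriform algebra determines the triple $(A,V,d)$ up to isomorphism.

Now let $A=\prod_{i=1}^n\End(E_i)$ be semisimple, with $\dim E_i=\alpha_i$. Put $E_0=\C$ and $\alpha_0=1$. Then
\[
A^+=\prod_{i=0}^n\End(E_i).
\]
We denote its primitive central idempotents by $e_0,\dots,e_n$, so that $e_0=1-1_A$. We write $G_A=\prod_{i\ge1}GL(E_i)$ for the group of units of $A^+$ lying in $1+A$.

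\begin{lemma}\label{der}
The bijective derivations of $A$ are, up to isomorphism of the bimodule, exactly the maps
\[
d:A\to\Rep(Q,\alpha),\qquad d(a)=[a,f]=af-fa,
\]
where $(Q,\alpha)$ is a marked Schur root and $f\in\Rep(Q,\alpha)$ is exceptional. The element $f$ is determined by $d$.
\end{lemma}

\begin{proof}
A bimodule $V$ of $A$ is a unital bimodule of $A^+$. Hence it is a direct sum of the simple bimodules $\Hom(E_j,E_i)$ with $0\le i,j\le n$. Draw one arrow $j\to i$ for each such summand. Then $V=\Rep(Q,\alpha)$.

Extend a derivation $d$ to $A^+$ by $d(1)=0$. Since $A^+$ is separable, $d=[\,\cdot\,,f]$ for some $f\in V$. By Theorem \ref{known}(1), the map $[\,\cdot\,,f]:A^+\to V$ has kernel $\End(f)$ and cokernel $\Ext^1(f,f)$. As $A^+=\C1\oplus A$, its restriction to $A$ is bijective if and only if $f$ is exceptional. In that case $Q$ has no loop, so no nonzero element of $V$ commutes with all $e_i$. Thus $f$ is unique.
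\end{proof}

For a marked Schur root $(Q,\alpha)$, choose an exceptional $f$ and let $A(Q,\alpha)$ be the dendriform algebra on $\prod_{i\ge1}\End(E_i)$ defined by
\begin{equation}
[x\succ y,f]=x\,[y,f],\qquad [x\prec y,f]=[x,f]\,y .
\end{equation}

\begin{theorem}\label{thmA}
The assignment $(Q,\alpha)\mapsto A(Q,\alpha)$ is a bijection between the isomorphism classes of marked Schur roots and the isomorphism classes of dendriform algebras of semisimple type.
\end{theorem}

\begin{proof}
By Lemma \ref{orbit}, two choices of $f$ are conjugate under $G_A$. This group acts by automorphisms of the pair $(A,V)$, so the assignment is well defined. It is surjective by Lemma \ref{der}. It is injective because $\alpha$ is recovered from $(A,*)$, the vertex $0$ from the idempotent $1-1_A$, and the arrows from the multiplicities of the simple summands of $V$.
\end{proof}

In particular there are only finitely many such algebras in each dimension.

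\subsection{Ideals and examples}

For a set $W$ of vertices, let $\alpha|_W$ agree with $\alpha$ on $W$ and vanish elsewhere.

\begin{prop}\label{ideals}
The ideals of $A(Q,\alpha)$ are the subspaces $I_W=\prod_{i\notin W}\End(E_i)$ with $0\in W$ and $q(\alpha|_W)=1$. So for $n\ge1$ the algebra $A(Q,\alpha)$ is simple if and only if $q(\alpha|_W)\ne1$ whenever $\{0\}\subsetneq W\subsetneq\{0,\dots,n\}$.
\end{prop}

\begin{proof}
A dendriform ideal is an ideal of $(A,*)$, so it equals $I=I_W$ for some $W\ni0$. By \eqref{dend}, $I$ is a dendriform ideal if and only if $d(I)$ is a sub-bimodule containing $IV+VI$. Now $IV+VI$ is a sub-bimodule, and it contains $d(I)$ because $d$ is inner. Hence the condition is $\dim I=\dim(IV+VI)$. The space $IV+VI$ is the sum of the summands of $V$ whose arrows have an endpoint outside $W$. Therefore
\[
\dim I-\dim(IV+VI)=q(\alpha)-q(\alpha|_W)=1-q(\alpha|_W).\qedhere
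\]
\end{proof}

\begin{exam}\label{matrix}
Let $A=M_m(\C)$. All arrows between the vertices $0$ and $1$ have the same direction, and $q(1,m)=1$ forces their number to be $m$. So the only compatible dendriform structures are $x\succ y=xy$, $x\prec y=0$ and $x\succ y=0$, $x\prec y=xy$.
\end{exam}

\begin{exam}
Let $A=\C^n$. Then $\alpha=(1,\dots,1)$, which is a real Schur root exactly when $Q$ is a tree. So $\C^n$ carries $2^n(n+1)^{n-1}$ compatible dendriform structures. Compare Gubarev's description by trees of the Rota--Baxter operators on $\C^n$ \cite{Gu}.
\end{exam}

\begin{exam}
Let $Q$ be $0\to1\rightrightarrows2$ and $\alpha=(1,k^2,k^2+k)$ with $k\geq2$, so that $q(\alpha)=1$. Multiplication by the two coordinates gives a representation $S^{k-1}\C^2\rightrightarrows S^k\C^2$ with endomorphism algebra $\C$. Tensor it with $\C^k$, and put a tensor of rank $k$ in $S^{k-1}\C^2\otimes\C^k$ on the first arrow. The resulting representation has only scalar endomorphisms, so it is exceptional. By Proposition \ref{ideals} we obtain a simple dendriform algebra on $M_{k^2}(\C)\times M_{k^2+k}(\C)$.
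\end{exam}

\section{Connes cocycles with a semisimple Lagrangian subalgebra}

\subsection{Nondegenerate coboundaries}

For an algebra $T$, the dual $T^*$ is a bimodule of $T^+$ by $(a\varphi b)(z)=\varphi(bza)$. Each $\varphi\in T^*$ gives a Connes cocycle
\begin{equation}
\omega_\varphi(x,y)=[x,\varphi](y)=\varphi(yx-xy).
\end{equation}
Let $G_T$ be the group of units of $T^+$ lying in $1+T$. It acts on $T$ and $T^*$ by conjugation. The next proposition is an associative form of familiar facts on Frobenius Lie algebras and their principal elements \cite{Oo,GG2}.

\begin{prop}\label{exact}
Suppose that $\omega_f$ is nondegenerate.

{\rm(1)} $G_T$ acts simply transitively on the set $\Omega$ of all $\varphi\in T^*$ with $\omega_\varphi$ nondegenerate.

{\rm(2)} For $s\in\C^\times$ define $g_s\in G_T$ by $g_sfg_s^{-1}=s^{-1}f$, and put
\[
T_k=\{x\in T: g_sxg_s^{-1}=s^kx\text{ for all }s\}.
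\]
Then $T=\bigoplus_{k\in\mathbb Z}T_k$ is an algebra grading, and $\omega_f(T_k,T_l)=0$ unless $k+l=1$.
\end{prop}

\begin{proof}
If $1+x$ fixes $\varphi\in\Omega$, then $[x,\varphi]=0$ and so $x=0$. Thus the action on $\Omega$ is free and every orbit in $\Omega$ is open. As $\Omega$ is irreducible, (1) follows. The orbit map $G_T\to\Omega$ is bijective and \'etale, hence an isomorphism of varieties. Therefore $s\mapsto g_s$ is a homomorphism of algebraic groups, and it defines a grading. The equation for $g_s$ says that $f$ vanishes on $T_k$ for $k\ne1$, which gives the last assertion.
\end{proof}

\begin{remark}
It follows that every nondegenerate coboundary $\omega_f$ belongs to a double construction, with Lagrangian subalgebras $\bigoplus_{k\le0}T_k$ and $\bigoplus_{k\ge1}T_k$.
\end{remark}

\subsection{The doubles}

Let $\Lambda$ be a basic unital algebra with radical $N$ and a complete set of primitive orthogonal idempotents $\varepsilon_0,\dots,\varepsilon_n$. Let $Q(\Lambda)$ be the quiver with $\dim\varepsilon_iN\varepsilon_j$ arrows from $i$ to $j$. Note that this counts all of $N$, and not only $N/N^2$. Suppose that $(Q(\Lambda),\alpha)$ is a marked Schur root. Consider the algebra
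\[
\bigoplus_{i,j}\varepsilon_i\Lambda\varepsilon_j\otimes\Hom(E_j,E_i),
\]
with the product taken in each tensor factor. It is $A^+\oplus J$, where $A^+=\bigoplus_i\varepsilon_i\otimes\End(E_i)$ and $J$ is the radical. Define
\begin{equation}
T(\Lambda,\alpha)=A\oplus J .
\end{equation}
With $Q=Q(\Lambda)$, a choice of bases of the spaces $\varepsilon_iN\varepsilon_j$ and the trace pairing identify the bimodules
\begin{equation}\label{JJ}
J=\Rep(Q^{op},\alpha),\qquad J^*=\Rep(Q,\alpha).
\end{equation}
We regard elements of $J^*$ as linear forms on $T(\Lambda,\alpha)$ that vanish on $A$.

\begin{theorem}\label{double}
{\rm(1)} For $f\in J^*$, the cocycle $\omega_f$ on $T(\Lambda,\alpha)$ is nondegenerate if and only if $f$ is exceptional. In that case $A$ is Lagrangian.

{\rm(2)} Let $\omega$ be a nondegenerate Connes cocycle on an algebra $T$, and let $A$ be a semisimple Lagrangian subalgebra. Then $A$ is a complement of the radical, and $\omega=\omega_f$ for a unique $f\in T^*$ vanishing on $A$. The triple $(T,\omega,A)$ is isomorphic to one of those in {\rm(1)}.
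\end{theorem}

\begin{proof}
(1) The subalgebra $A$ is isotropic for $\omega_f$. Also $\dim A=\dim J$, because $q(\alpha)=1$. So $\omega_f$ is nondegenerate if and only if it pairs $A$ and $J$ perfectly. This means that $a\mapsto[a,f]$ is a bijection $A\to J^*$, and Lemma \ref{der} applies.

(2) Put $V=(T/A)^*\subset T^*$ and $d(a)=\omega(a,\cdot)$. Since $A$ is Lagrangian, $d:A\to V$ is bijective. By \eqref{cocycle},
\[
\omega(ab,z)=\omega(a,bz)+\omega(b,za),
\]
so $d$ is a derivation. By Lemma \ref{der}, $V=\Rep(Q,\alpha)$ for a marked Schur root, and $d=[\,\cdot\,,f]$ for a unique $f\in V$, which is exceptional.

The space $e_i(T^+/A^+)e_j$ is dual to $e_jVe_i$. So it is nonzero only if $Q$ has an arrow $i\to j$. By Lemma \ref{orbit}, $Q$ has no oriented cycle. It follows that $e_iT^+e_i=e_iA^+$ for every $i$, and that
\[
J=\bigoplus_{i\ne j}e_iT^+e_j
\]
is a nilpotent ideal. It lies in $T$ because $e_i\in T$ for $i\neq0$. Hence $T=A\oplus J$ and $J$ is the radical. Choose idempotents $\varepsilon_i\in\End(E_i)$ of rank one, and put $\varepsilon=\sum\varepsilon_i$ and $\Lambda=\varepsilon T^+\varepsilon$. The matrix units of $A^+$ identify $T$ with $T(\Lambda,\alpha)$, and $Q(\Lambda)=Q$.

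It remains to show that the Connes cocycle $\eta=\omega-\omega_f$ is zero. By the choice of $f$ we have $\eta(A,T)=0$. Then \eqref{cocycle} gives $\eta(xa,y)=\eta(x,ay)$ for $a\in A$, and hence for $a\in A^+$. Take $x\in e_iJe_j$ and $y\in e_kJe_l$ with $\eta(x,y)\ne0$. The last identity, applied to $(x,y)$ and to $(y,x)$, gives $j=k$ and $l=i$. Then $Q$ has arrows $i\to j$ and $j\to i$, which is impossible. So $\eta=0$.
\end{proof}

\subsection{All semisimple Lagrangian subalgebras}

Fix $T=T(\Lambda,\alpha)$, an exceptional $f\in J^*$, and $\omega=\omega_f$. Put
\[
\alpha^\perp=\Big\{\lambda\in\C^{n+1}:\lambda\cdot\alpha=\sum_i\lambda_i\alpha_i=0\Big\}.
\]
We regard $\lambda\in\alpha^\perp$ as the linear form on $T^+$ which vanishes on $J$ and is given by $\lambda(b)=\sum_i\lambda_i\tr b_i$ for $b\in A^+$. Thus $\lambda(1)=0$. As $Q$ has no loop, $J$ is spanned by commutators with the idempotents $e_1,\dots,e_n$. Therefore restriction to $T$ identifies $\alpha^\perp$ with the space of linear forms on $T$ that vanish on $[T,T]$. Define $x_\lambda\in T$ and $B_\lambda\subset T$ by
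\begin{equation}\label{Blambda}
\omega(x_\lambda,\cdot)=\lambda,\qquad B_\lambda=\exp(x_\lambda)\,A\,\exp(-x_\lambda).
\end{equation}

\begin{prop}\label{lagr}
The map $\lambda\mapsto B_\lambda$ is a bijection from $\alpha^\perp$ onto the set of semisimple Lagrangian subalgebras of $T$. The weight $\lambda$ is determined by the condition that $f+\lambda$ vanishes on $B_\lambda$.
\end{prop}

\begin{proof}
We have $[x_\lambda,f]=\lambda$ and $[x_\lambda,\lambda]=0$ in $T^*$. Hence
\begin{equation}\label{shift}
\exp(x_\lambda)\,f\,\exp(-x_\lambda)=f+\lambda .
\end{equation}
So $f+\lambda$ vanishes on $B_\lambda$. Since $\omega_{f+\lambda}=\omega$, the subalgebra $B_\lambda$ is Lagrangian. Since $T=B_\lambda\oplus J$, it determines $\lambda$.

Conversely, let $B$ be a semisimple Lagrangian subalgebra. By Theorem \ref{double}(2), $T=B\oplus J$ and $\omega=\omega_{f'}$ with $f'(B)=0$. The form $\lambda=f'-f$ vanishes on $[T,T]$, so $\lambda\in\alpha^\perp$. Write $B=gAg^{-1}$ with $g\in1+J$. The form $\varphi=g^{-1}f'g$ vanishes on $A$, and $\omega_\varphi$ is nondegenerate. By Theorem \ref{double}(1) and Lemma \ref{orbit}, $\varphi=ufu^{-1}$ with $u\in G_A$. Thus $gu$ carries $f$ to $f+\lambda$. By \eqref{shift} and Proposition \ref{exact}(1), $gu=\exp(x_\lambda)$. Hence $B=B_\lambda$.
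\end{proof}

Let $y_\lambda$ be the component of $x_\lambda$ in $J$. Since $A$ is Lagrangian, $y_\lambda$ is the unique element of $J$ with
\begin{equation}\label{moment}
f([b,y_\lambda])=\lambda(b),\qquad\forall\,b\in A^+ .
\end{equation}
This equation involves only $Q$, $\alpha$ and $f$. It does not involve the multiplication of $J$.

\begin{prop}\label{trans}
$A\cap B_\lambda=0$ if and only if $y_\lambda\in\Rep(Q^{op},\alpha)$ is exceptional.
\end{prop}

\begin{proof}
We use the grading of Proposition \ref{exact}(2). The representation $s^{-1}f$ is exceptional, so $g_s\in G_A$ by Lemma \ref{orbit}. Hence $A$ and $J$ are graded subspaces. The trace form of $A$ pairs $A_k$ perfectly with $A_{-k}$, and $\omega$ pairs $A_{-k}$ perfectly with $J_{k+1}$. Therefore
\begin{equation}\label{dims}
\dim A_k=\dim J_{k+1},\qquad\forall\,k\in\mathbb Z .
\end{equation}
The form $\lambda$ is invariant under conjugation, so it vanishes on $T_k$ for $k\ne0$. By \eqref{Blambda}, $x_\lambda\in T_1$.

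Let $\Phi:A\to J$ send $b$ to the $J$-component of $\exp(\ad x_\lambda)b$. Then $A\cap B_\lambda=0$ if and only if $\Phi$ is injective. For $b\in A_k$,
\[
\Phi(b)\in[y_\lambda,b]+\bigoplus_{l\ge k+2}J_l,\qquad [y_\lambda,b]\in J_{k+1}.
\]
By \eqref{dims}, $\Phi$ is block triangular with square diagonal blocks. So $\Phi$ is bijective if and only if $b\mapsto[y_\lambda,b]$ is a bijection $A\to J$. By Lemma \ref{der}, this says that $y_\lambda$ is exceptional.
\end{proof}

\subsection{Transversality and deformed preprojective algebras}

Write $y=y_\lambda$. In the coordinates \eqref{JJ}, equation \eqref{moment} reads
\begin{equation}\label{preproj}
\sum_{t(c)=i}y_cf_c-\sum_{h(c)=i}f_cy_c=\lambda_i\,id_{E_i},\qquad i=0,\dots,n .
\end{equation}
These are the defining relations of the deformed preprojective algebra $\Pi^\lambda$ of $Q^{op}$ \cite{CBH}. So the pair $(f,y)$ is a $\Pi^\lambda$-module of dimension vector $\alpha$.

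\begin{theorem}[{\cite[Theorem 1.2]{CB}}]\label{CBthm}
Put $p=1-q$. There is a simple $\Pi^\lambda$-module of dimension vector $\alpha$ if and only if the following hold: $\alpha$ is a positive root, $\lambda\cdot\alpha=0$, and $p(\alpha)>\sum_kp(\beta_k)$ for every decomposition $\alpha=\sum_k\beta_k$ into two or more positive roots orthogonal to $\lambda$.
\end{theorem}

\begin{defn}
Let $(Q,\alpha)$ be a marked Schur root. A weight $\lambda\in\alpha^\perp$ is \emph{admissible} if $\alpha$ is not a sum of two or more positive roots, each orthogonal to $\lambda$.
\end{defn}

Only finitely many roots can occur in such a sum. None of them is proportional to $\alpha$, because $\alpha_0=1$. So the admissible weights form a dense open subset of the $n$-dimensional space $\alpha^\perp$.

\begin{theorem}\label{crit}
For $\lambda\in\alpha^\perp$ the following conditions are equivalent.

{\rm(1)} $T=A\oplus B_\lambda$.

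{\rm(2)} The representation $y_\lambda$ is exceptional.

{\rm(3)} The $\Pi^\lambda$-module $(f,y_\lambda)$ is simple.

{\rm(4)} The weight $\lambda$ is admissible.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is Proposition \ref{trans}.

(2)$\Rightarrow$(3). Suppose that there is a proper nonzero submodule, of dimension vector $\beta$, and put $\gamma=\alpha-\beta$. It gives a subrepresentation $U$ of the representation $X=f$ of $Q$, and a subrepresentation $U'$ of the representation $Y=y_\lambda$ of $Q^{op}$.

A nonzero map $X/U\to U$ would give a nonzero nilpotent endomorphism of $X$. So $\Hom(X/U,U)=0$. As $X$ is indecomposable, $\Ext^1(X/U,U)\ne0$. Hence $\langle\gamma,\beta\rangle_Q<0$.

On the other hand, $\Ext^1(U',Y/U')$ is a quotient of $\Ext^1(Y,Y)=0$, because $\Ext^2$ vanishes. Hence $\langle\gamma,\beta\rangle_Q=\langle\beta,\gamma\rangle_{Q^{op}}\ge0$, a contradiction.

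(3)$\Rightarrow$(4). We have $p(\alpha)=0$, and $p\ge0$ on roots. By Theorem \ref{CBthm}, no decomposition of $\alpha$ into roots orthogonal to $\lambda$ can exist.

(4)$\Rightarrow$(2). Decompose $y_\lambda$ into indecomposable summands, with dimension vectors $\beta_k$ and projections $\pi_k\in A^+$. Each $\beta_k$ is a positive root by Theorem \ref{known}(2). Since $\pi_k$ commutes with $y_\lambda$, equation \eqref{moment} gives $\lambda\cdot\beta_k=\lambda(\pi_k)=0$. By (4) there is only one summand, so $y_\lambda$ is indecomposable. The transpose of $f$ is an exceptional representation of $Q^{op}$ of dimension vector $\alpha$. By the uniqueness in Theorem \ref{known}(2), it is isomorphic to $y_\lambda$.
\end{proof}

\section{Classification of dendriform D-bialgebras and the $D$-equation}

\subsection{Semisimple double constructions}

Let $(T,\omega,A,B)$ be a double construction of Connes cocycle. The formulas
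\begin{equation}\label{fromomega}
\omega(x\succ y,z)=\omega(y,zx),\qquad\omega(x\prec y,z)=\omega(x,yz)
\end{equation}
define dendriform structures on $A$ and $B$, and $b\mapsto\omega(b,\cdot)$ identifies $B$ with $A^*$. The pairs $(A,A^*)$ obtained in this way are exactly the dendriform D-bialgebras. Two of them are isomorphic if and only if the double constructions are isomorphic \cite[Theorem 4.2.4 and Proposition 4.2.6]{Bai}.

\begin{defn}
An \emph{admissible triple} $(\Lambda,\alpha,\lambda)$ consists of a basic algebra $\Lambda$ with idempotents $\varepsilon_0,\dots,\varepsilon_n$ as in subsection 3.2, a marked Schur root $(Q(\Lambda),\alpha)$, and an admissible weight $\lambda$. An \emph{isomorphism} of triples is an algebra isomorphism $\Lambda\to\Lambda'$ with $\varepsilon_i\mapsto\varepsilon'_{\pi(i)}$, where $\pi(0)=0$, $\alpha'_{\pi(i)}=\alpha_i$ and $\lambda'_{\pi(i)}=\lambda_i$.
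\end{defn}

\begin{theorem}\label{thmB}
The assignment
\[
(\Lambda,\alpha,\lambda)\longmapsto\big(T(\Lambda,\alpha),\,\omega_f,\,A,\,B_\lambda\big),\qquad f\text{ exceptional},
\]
is a bijection from the isomorphism classes of admissible triples onto the isomorphism classes of semisimple double constructions of Connes cocycles. Equivalently, admissible triples classify the dendriform D-bialgebras $(A,A^*)$ in which $A$ and $A^*$ are of semisimple type. As a dendriform algebra, $A$ is $A(Q(\Lambda),\alpha)$.
\end{theorem}

\begin{proof}
By Theorems \ref{double}(1) and \ref{crit}, an admissible triple gives a semisimple double construction. An isomorphism of triples induces an isomorphism $T\to T'$ which carries $A$ to $A'$ and $\lambda$ to $\lambda'$. By Lemma \ref{orbit} we may compose it with conjugation by an element of $G_{A'}$ so that it also carries $f$ to $f'$. It then carries $\omega_f$ to $\omega_{f'}$, and $B_\lambda$ to $B_{\lambda'}$ by \eqref{Blambda}. So the assignment is well defined and does not depend on the choice of $f$.

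Let $(T,\omega,A,B)$ be a semisimple double construction. By Theorem \ref{double}(2) we may assume that $T=T(\Lambda,\alpha)$ and $\omega=\omega_f$. By Proposition \ref{lagr}, $B=B_\lambda$ for some $\lambda\in\alpha^\perp$. By Theorem \ref{crit}, $\lambda$ is admissible. This proves surjectivity.

Now let $\phi$ be an isomorphism between the double constructions of two triples. It maps $A^+$ to $A'^+$, so $\phi(e_i)=e'_{\pi(i)}$ for a permutation $\pi$ with $\pi(0)=0$ and $\alpha'_{\pi(i)}=\alpha_i$. By Theorem \ref{double}(2), $f$ is the unique linear form with coboundary $\omega$ that vanishes on $A$, and $f+\lambda$ is the unique one that vanishes on $B_\lambda$. Hence $\phi$ carries $\lambda$ to $\lambda'$. After a conjugation by an element of $G_{A'}$, it carries the chosen idempotents of rank one to the chosen ones. It then restricts to an isomorphism $\Lambda\to\Lambda'$ of triples. This proves injectivity.

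Finally, \eqref{fromomega} is \eqref{dend} for the derivation $d(a)=\omega(a,\cdot)=[a,f]$. This gives the last statement.
\end{proof}

\begin{coro}
{\rm(1)} A dendriform algebra of semisimple type whose associated algebra has $n$ simple factors belongs to an $n$-parameter family of semisimple double constructions.

{\rm(2)} In a semisimple double construction, the dendriform algebras $A$ and $A^*$ are isomorphic.
\end{coro}

\begin{proof}
For (1), take the algebra $\Lambda$ with $Q(\Lambda)=Q$ and $N^2=0$, and let $\lambda$ vary. For (2), equation \eqref{shift} shows that conjugation by $\exp(x_\lambda)$ is an automorphism of $(T,\omega)$. It carries $A$ to $B_\lambda$ and preserves the products \eqref{fromomega}.
\end{proof}

\subsection{Nondegenerate solutions of the $D$-equation}

The \emph{$D$-equation} for $r\in A\otimes A$ is
\[
r_{12}*r_{13}=r_{13}\prec r_{23}+r_{23}\succ r_{12}.
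\]
Let $A^*$ be the bimodule dual to $A$ with the actions $\succ$ on the left and $\prec$ on the right. By \cite[Theorem 4.4.11]{Bai}, a symmetric $r$, regarded as a map $A^*\to A$, is a solution if and only if
\begin{equation}\label{Oop}
r(\varphi)*r(\psi)=r\big(r(\varphi)\cdot\psi+\varphi\cdot r(\psi)\big),\qquad\forall\,\varphi,\psi\in A^* .
\end{equation}
This says that the graph $\Gamma_r=\{r(\varphi)+\varphi\}$ is a subalgebra of the semidirect sum $A\ltimes A^*$. Symmetry of $r$ says that $\Gamma_r$ is Lagrangian for the natural antisymmetric form. The double construction which \cite[Proposition 4.4.6]{Bai} attaches to $r$ is $A\ltimes A^*=A\oplus\Gamma_r$.

\begin{theorem}\label{thmD}
Let $A=A(Q,\alpha)$.

{\rm(1)} A dendriform D-bialgebra structure on $A$ comes from a symmetric solution of the $D$-equation if and only if the radical of its double has square zero.

{\rm(2)} The nondegenerate symmetric solutions of the $D$-equation in $A$ correspond bijectively to the admissible weights. The solution attached to $\lambda$ is the inverse of the bilinear form
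\begin{equation}
\mathcal B_\lambda(a,b)=f\big([b,[y_\lambda,a]]\big),
\end{equation}
where $y_\lambda$ is the unique solution of the linear equations \eqref{preproj}.
\end{theorem}

\begin{proof}
(1) The radical of $A\ltimes A^*$ is $A^*$, which has square zero. Conversely, let the double be $T=A\oplus J$ as in Theorem \ref{double}, with $J^2=0$. Then $J$ is Lagrangian for $\omega_f$, and $j\mapsto\omega(j,\cdot)$ identifies $T$ with $A\ltimes A^*$ and $\omega$ with the natural form. Every complement of $A$ is the graph of a map $r:J\to A$. It is a Lagrangian subalgebra exactly when $r$ is a symmetric solution of \eqref{Oop}.

(2) The intersection $\Gamma_r\cap J=\ker r$ is a nilpotent ideal of $\Gamma_r$. If it is zero, then $\Gamma_r\cong A$. So $r$ is nondegenerate if and only if $\Gamma_r$ is semisimple. By Proposition \ref{lagr} and Theorem \ref{crit}, such graphs are exactly the $B_\lambda$ with $\lambda$ admissible. Since $J$ is Lagrangian and $\lambda(J)=0$, we have $x_\lambda=y_\lambda$. Hence $B_\lambda=\{a+[y_\lambda,a]:a\in A\}$. So $r^{-1}(a)=[y_\lambda,a]$, and the inverse form is $\omega([y_\lambda,a],b)=\mathcal B_\lambda(a,b)$.
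\end{proof}

\subsection{Examples}

\begin{exam}
Let $Q$ be a tree and $A=\C^n$. For an arrow $c$, let $\lambda_c$ be the sum of the $\lambda_i$ over the component of $Q\setminus c$ which contains $h(c)$. Equation \eqref{preproj} with all $f_c=1$ gives $y_c=-\lambda_c$. So, with $a_0=b_0=0$,
\[
\mathcal B_\lambda(a,b)=\sum_c\lambda_c\,(a_{h(c)}-a_{t(c)})(b_{h(c)}-b_{t(c)}).
\]
The weight is admissible if and only if all $\lambda_c\ne0$. Thus the nondegenerate solutions are the Green's functions of weighted rooted trees. A tree has no triangle, so $N^2=0$, and these solutions give all semisimple double constructions on $\C^n$.
\end{exam}

\begin{exam}
Let $Q$ have one arrow from each of the vertices $0,1,2$ to the vertex $3$. Let $\alpha=(1,1,1,2)$ be the highest root of $D_4$, realized by three general lines in a plane. By Proposition \ref{ideals}, $A(Q,\alpha)$ is a simple dendriform algebra on $\C\times\C\times M_2(\C)$. Any decomposition of $\alpha$ contains a root with last coordinate $1$, and $\alpha$ minus such a root is again a root. Hence $\lambda\in\alpha^\perp$ is admissible if and only if
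\[
\lambda_3(\lambda_3+\lambda_0)(\lambda_3+\lambda_1)(\lambda_3+\lambda_2)\ne0 .
\]
\end{exam}

\begin{exam}
Let $\Lambda$ be any basic algebra such that $Q(\Lambda)$ has no oriented cycle and every vertex can be reached from $0$. Let $\alpha_i$ be the number of paths from $0$ to $i$. Then $\alpha$ is the dimension vector of an indecomposable projective representation, so it is a marked Schur root. Thus every such $\Lambda$ occurs in Theorem \ref{thmB}. For the upper triangular $3\times3$ matrices we get $\alpha=(1,1,2)$. This gives dendriform D-bialgebras on $\C\times M_2(\C)$ which do not come from a symmetric solution of the $D$-equation.
\end{exam}

\begin{remark}\label{wild}
The nondegeneracy hypotheses cannot be dropped from Theorems \ref{thmB} and \ref{thmD}(2). For the first structure in Example \ref{matrix}, the $D$-equation is $r_{12}r_{13}=r_{23}r_{12}$. It is solved by the Casimir element of every symmetric Frobenius subalgebra of $M_m(\C)$. So a list of all degenerate solutions would contain a list of all symmetric Frobenius algebras. In the same way, Belavin and Drinfeld leave aside the triangular structures, which involve all quasi-Frobenius subalgebras.
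\end{remark}

\section{Comparison with antisymmetric infinitesimal bialgebras and Lie bialgebras}

\subsection{Double constructions of Frobenius algebras}

A \emph{double construction of Frobenius algebra} is an algebra $D$ with a nondegenerate symmetric invariant form $\mathcal B$ and a decomposition $D=A\oplus B$ into Lagrangian subalgebras. These are equivalent to antisymmetric infinitesimal bialgebras $(A,A^*)$, with $B\cong A^*$ \cite[Corollary 2.2.6]{Bai}.

\begin{lemma}\label{isotropic}
In a double construction of Frobenius algebra, every semisimple subalgebra of $D$ is isotropic.
\end{lemma}

\begin{proof}
Write $D=S\oplus J$, with $J$ the radical and $S$ semisimple. Conjugation by $1+J$ preserves $\mathcal B$, so it suffices to treat $S$. Put $\tau(s)=\mathcal B(s,1_S)$ for $s\in S$. Then $\mathcal B(s,s')=\tau(ss')$, so $\tau$ is a trace on $S$. Extend it by zero on $J$. The extension vanishes on nilpotent elements and is invariant under conjugation.

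Every idempotent $e$ is conjugate to one in $S$, so $\tau(e)=\mathcal B(e,e)$. Hence $\tau$ vanishes on the idempotents of $A$ and of $B$. A finite-dimensional complex algebra is spanned by its idempotents and its nilpotent elements. So $\tau$ vanishes on $A+B=D$.
\end{proof}

\begin{theorem}\label{thmC}
Every antisymmetric infinitesimal bialgebra structure on a nonzero semisimple algebra $A$ is given by an antisymmetric solution of the associative Yang--Baxter equation. The algebra $A^*$ is not semisimple.
\end{theorem}

\begin{proof}
The subalgebra $A$ lies in a semisimple complement of the radical $J$ of $D$. That complement is isotropic by Lemma \ref{isotropic}, so it equals $A$. Thus $D=A\oplus J$.

The orthogonal space $J^\perp$ is an ideal, and $J^\perp\cap A=(J+A)^\perp=0$. If $J^\perp$ were not nilpotent, it would contain a nonzero idempotent, and a conjugate of this idempotent would lie in $J^\perp\cap A$. So $J^\perp\subset J$, and equality holds by dimension. Then $\mathcal B(J^2,D)=\mathcal B(J,JD)=0$, so $J^2=0$. Hence $D$ is the semidirect sum $A\ltimes A^*$ for the dual of the regular bimodule.

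The subalgebra $B$ is the graph of a map $r:A^*\to A$. This map is antisymmetric because $B$ is isotropic. Since $B$ is a subalgebra,
\[
r(\varphi)r(\psi)=r\big(r(\varphi)\cdot\psi+\varphi\cdot r(\psi)\big).
\]
By \cite[Theorem 2.4.7 and Proposition 2.4.4]{Bai}, $r$ solves the associative Yang--Baxter equation and induces the given bialgebra structure.

Finally, $D$ has the unit $1_A$. If $B$ were semisimple, it would be a complement of $J$. Then $1_A-1_B$ would be an idempotent in $J$, so $1_A=1_B\in A\cap B$, a contradiction.
\end{proof}

\subsection{Lie bialgebras which admit no associative embedding}

In this subsection $A$ may have any dimension. An antisymmetric infinitesimal bialgebra has a coassociative coproduct $\Delta(a)=a_1\otimes a_2$, with summation understood. Of its two compatibility conditions we need only
\begin{equation}\label{compat}
\Delta(ab)=b_1\otimes ab_2+a_1b\otimes a_2 .
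\end{equation}
Its Lie bialgebra has the commutator bracket and the cobracket $\delta(a)=a_1\otimes a_2-a_2\otimes a_1$. Put $\partial(a)=a_2a_1$.

\begin{prop}\label{eigen}
The operator $\partial$ has no nonzero eigenvalue.
\end{prop}

\begin{proof}
Let $\Delta'(a)=a_2\otimes a_1$. By \eqref{compat} and coassociativity, $\partial$ is a derivation of $A$, and
\begin{equation}\label{coder}
\Delta'\partial=(\partial\otimes id+id\otimes\partial)\Delta' .
\end{equation}
Let $\star$ denote convolution with respect to $\Delta'$. The Leibniz rule gives $\partial\circ id^{\star k}=k\,id^{\star(k+1)}$, so
\begin{equation}\label{conv}
id^{\star(k+1)}=\partial^k/k! .
\end{equation}
These identities are due to Aguiar \cite{A1}.

Suppose that $\partial a=\mu a$ with $a\ne0$ and $\mu\ne0$. Let $C$ be the subcoalgebra generated by $a$, which is finite-dimensional. It is the smallest subspace that contains $a$ and is stable under the operators $(\varphi\otimes id)\Delta'$ and $(id\otimes\varphi)\Delta'$ for $\varphi\in A^*$. By \eqref{coder}, the commutator of $\partial$ with such an operator is again such an operator. Hence $\partial C\subset C$.

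Let $\iota:C\to A$ be the inclusion. By \eqref{conv}, all its convolution powers lie in the finite-dimensional space $\Hom(C,C)$. So there is a relation $\sum_{k=l}^mc_k\,\iota^{\star(k+1)}=0$ with $c_l\ne0$. Convolve it $M$ times with $\iota$ and evaluate at $a$. This gives
\[
\sum_{k=l}^mc_k\frac{\mu^{k+M}}{(k+M)!}=0,\qquad\forall\,M\ge0 .
\]
Divide by $\mu^{l+M}/(l+M)!$ and let $M\to\infty$. We obtain $c_l=0$, a contradiction.
\end{proof}

For a Lie bialgebra $(\g,\delta)$, let $\Theta_\g:\g\to\g$ be the cobracket followed by the bracket.

\begin{theorem}\label{noembed}
Suppose that $\Theta_\g$ has an eigenvector in $[\g,\g]$ with nonzero eigenvalue. Then $\g$ does not embed in the Lie bialgebra of any antisymmetric infinitesimal bialgebra $A$. If $A$ is finite-dimensional, then $\g$ is not even a quotient of a Lie sub-bialgebra of $A$.
\end{theorem}

\begin{proof}
Put $\theta(a)=a_1a_2$, so that $\Theta_A=2(\theta-\partial)$. By \eqref{compat}, $\theta(ab)=b_1ab_2+a_1ba_2$, which is symmetric in $a$ and $b$. So $\theta$ vanishes on $[A,A]$, and $\Theta_A=-2\partial$ there. The first statement now follows from Proposition \ref{eigen}. If $A$ is finite-dimensional, then $\partial$ is nilpotent. So $\Theta$ is nilpotent on the derived algebra of every Lie sub-bialgebra of $A$, and of every quotient of one.
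\end{proof}

\begin{coro}\label{pbw}
The following Lie bialgebras embed in no antisymmetric infinitesimal bialgebra.

{\rm(1)} The two-dimensional Lie bialgebra with $[h,e]=e$, $\delta(h)=0$ and $\delta(e)=h\otimes e-e\otimes h$.

{\rm(2)} Any simple Lie algebra with a non-triangular Lie bialgebra structure.
\end{coro}

\begin{proof}
In (1) we have $\Theta(e)=2e$. For (2) we use the theorem of Belavin and Drinfeld, as stated in \cite[Theorem 2.3]{GG1}. Up to an automorphism and a nonzero scalar, $\delta$ is the coboundary of
\[
r=r_0+\sum_{\beta>0}X_\beta\wedge X_{-\beta}+2\sum_{(\beta,\gamma)}X_\beta\wedge X_{-\gamma}.
\]
Here $r_0$ lies in the exterior square of the Cartan subalgebra, and the root vectors satisfy $(X_\beta,X_{-\beta})=1$. The last sum runs over certain pairs of distinct positive roots of equal height.

We have $\Theta(x)=[x,u]$, where $u$ is obtained by applying the bracket to $r$. The term $r_0$ contributes zero to $u$. So does the last sum, since a nonzero weight of height zero is not a root. Thus $u$ is a nonzero multiple of the element of the Cartan subalgebra dual to $\sum_{\beta>0}\beta$. Every simple root vector is therefore an eigenvector of $\Theta$ with nonzero eigenvalue, and Theorem \ref{noembed} applies.
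\end{proof}

\subsection{The three semisimple theories}

Table 1 collects the results. On the level of definitions, the associative structure closest to a Lie bialgebra is an antisymmetric infinitesimal bialgebra. On the level of classification, it is the dendriform D-bialgebras that have a theory of Belavin--Drinfeld type.

\begin{table}[h]
\caption{Comparison of the semisimple theories}
\small
\begin{tabular}{|c|c|c|c|}
\hline
 & Lie & Antisymmetric & Dendriform\\
 & bialgebras & infinitesimal bialgebras & D-bialgebras\\\hline
Underlying algebra & simple & semisimple & semisimple type\\\hline
Listed by & Dynkin diagrams & matrix sizes & marked Schur roots\\\hline
Doubles & $\g\ltimes\g^*$ or $\g\oplus\g$ & $A\ltimes A^*$ & $T(\Lambda,\alpha)$\\\hline
Nondegenerate case & non-triangular & semisimple dual & semisimple dual\\\hline
Its parameters & Belavin--Drinfeld & none exist & $\Lambda$ and an\\
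 & triple and $r_0$ & & admissible $\lambda$\\\hline
\end{tabular}
\end{table}

\begin{thebibliography}{BGN}

\bibitem[A1]{A1} M. Aguiar, Infinitesimal Hopf algebras, Contemp. Math. 267 (2000) 1--29.

\bibitem[A2]{A2} M. Aguiar, On the associative analog of Lie bialgebras, J. Algebra 244 (2001) 492--532.

\bibitem[Bai]{Bai} C. Bai, Double constructions of Frobenius algebras, Connes cocycles and their duality, J. Noncommut. Geom. 4 (2010) 475--530; arXiv:0808.3330.

\bibitem[BGN]{BGN} C. Bai, L. Guo, X. Ni, $\mathcal O$-operators on associative algebras and dendriform algebras, arXiv:1003.2432.

\bibitem[Bau]{Bau} O. Baues, Left-symmetric algebras for $\mathfrak{gl}(n)$, Trans. Amer. Math. Soc. 351 (1999) 2979--2996.

\bibitem[BD]{BD} A.A. Belavin, V.G. Drinfeld, Triangle equations and simple Lie algebras, Soviet Sci. Rev. Sect. C 4 (1984) 93--165.

\bibitem[BM]{BM} R.-O. Buchweitz, D. Mond, Linear free divisors and quiver representations, in: Singularities and computer algebra, London Math. Soc. Lecture Note Ser. 324 (2006) 41--77.

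\bibitem[CB]{CB} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, Compositio Math. 126 (2001) 257--293.

\bibitem[CBH]{CBH} W. Crawley-Boevey, M.P. Holland, Noncommutative deformations of Kleinian singularities, Duke Math. J. 92 (1998) 605--635.

\bibitem[DW]{DW} H. Derksen, J. Weyman, On the canonical decomposition of quiver representations, Compositio Math. 133 (2002) 245--265.

\bibitem[GG1]{GG1} M. Gerstenhaber, A. Giaquinto, Boundary solutions of the classical Yang--Baxter equation, Lett. Math. Phys. 40 (1997) 337--353; arXiv:q-alg/9609014.

\bibitem[GG2]{GG2} M. Gerstenhaber, A. Giaquinto, The principal element of a Frobenius Lie algebra, Lett. Math. Phys. 88 (2009) 333--341.

\bibitem[Gu]{Gu} V. Gubarev, Rota--Baxter operators on a sum of fields, J. Algebra Appl. 19 (2020) 2050118.

\bibitem[HH1]{HH1} M.N. Hounkonnou, G.D. Houndedji, Solutions of associative Yang--Baxter equation and $D$-equation in low dimensions and associated Frobenius algebras and Connes cocycles, arXiv:1509.01129.

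\bibitem[HH2]{HH2} M.N. Hounkonnou, G.D. Houndedji, Double constructions of Heisenberg Frobenius algebras and Connes cocycles, and solutions of the three-dimensional associative Yang--Baxter equation, arXiv:1712.07152.

\bibitem[K]{K} V.G. Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. 56 (1980) 57--92; II, J. Algebra 78 (1982) 141--162.

\bibitem[L]{L} J.-L. Loday, Dialgebras, in: Dialgebras and related operads, Lecture Notes in Math. 1763 (2001) 7--66.

\bibitem[OS]{OS} A. Odesskii, V. Sokolov, Pairs of compatible associative algebras, classical Yang--Baxter equation and quiver representations, Comm. Math. Phys. 278 (2008) 83--99.

\bibitem[Oo]{Oo} A.I. Ooms, On Frobenius Lie algebras, Comm. Algebra 8 (1980) 13--52.

\bibitem[Rik]{Rik} I.M. Rikhsiboev, Classification problems for diassociative and dendriform algebras: a survey, arXiv:2611.19249.

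\bibitem[Rin]{Rin} C.M. Ringel, Representations of $K$-species and bimodules, J. Algebra 41 (1976) 269--302.

\bibitem[Sc]{Sc} A. Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992) 46--64.

\bibitem[So]{So} V. Sokolov, Classification of constant solutions for associative Yang--Baxter equation on $gl(3)$, arXiv:1212.6421.

\bibitem[Z]{Z} V.N. Zhelyabin, Jordan bialgebras and their connection with Lie bialgebras, Algebra and Logic 36 (1997) 1--15.

\end{thebibliography}
\end{document}
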